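\documentclass[reqno, oneside]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Op}{\operatorname{O}}
\newcommand{\F}{\mathcal F}
\newcommand{\Pow}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\Frm}{\mathbf{Frm}}
\newcommand{\llhd}{\mathrel{{\lhd}{\lhd}}}
\newcommand{\pprec}{\mathrel{{\prec}{\prec}}}

\title[MT-algebras from order-preserving maps]{McKinsey-Tarski algebras from
order-preserving maps: A short proof of the representation of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

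\begin{document}

\begin{abstract}
Bezhanishvili and Raviprakash proved that every frame is the frame of open
elements of a McKinsey-Tarski algebra, and that up to isomorphism exactly one
such algebra is a $T_{1/2}$-algebra. We give a short proof of this theorem
directly from the definitions. The algebra is a quotient of the pointwise
ordered frame of order-preserving self-maps of the given frame. Constant maps
become its open elements, and characteristic maps of principal upsets become
its closed elements. No Boolean envelopes, completions, nuclei, regular open
sets, or dual spaces are required.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Pointfree topology replaces a space by an algebra of its subsets. The usual
choice is the lattice of open sets, which leads to frames
\cite{Johnstone,PP}. Another choice, going back to McKinsey and Tarski
\cite{MT}, is the powerset together with its interior operator. Bezhanishvili
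and Raviprakash \cite{BR} developed the second choice into a theory of
complete Boolean algebras with an interior operator, which they named
McKinsey-Tarski algebras, or MT-algebras.

Their theory extends frame theory because of the following representation
theorem: \emph{every frame is isomorphic to the frame $\Op(M)$ of open
elements of an MT-algebra $M$} \cite[Thm.~4.2]{BR}. No result is labeled as
the main one in \cite{BR}, and we take it to be this one. We prove it in the
strongest form found there: \emph{$M$ can be chosen to be a
$T_{1/2}$-algebra, and is then unique up to isomorphism}
\cite[Thm.~6.5, Cor.~6.6]{BR}. It is this form that carries separation axioms
from frames to MT-algebras. The algebra in question is now known as the
Funayama envelope of the frame \cite{BRSW}.

The difficulty is to embed a frame $L$ as a subframe of a complete Boolean
algebra that is join-generated by differences of elements of $L$. An
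embedding was first obtained by Funayama \cite{Funayama}. The proof in
\cite{BR} quotes Gr\"atzer's version of it \cite[Sec.~II.4]{Gratzer}, which
uses the MacNeille completion of the Boolean envelope of $L$. Isbell
\cite{Isbell} instead takes the Booleanization of the frame of nuclei on $L$
(see also \cite[p.~53]{Johnstone}), and a proof by Priestley duality is given
in \cite{BGJ}. A quick embedding into a product of Booleanizations is used in
topos theory \cite[Sec.~IX.9]{MM}, but it need not produce a
$T_{1/2}$-algebra (see Example~\ref{exa:product}). The most recent proof we
know of is due to Bezhanishvili and Holliday \cite{BH}. Building on
\cite{AM}, they take the regular open subsets of a poset of pairs $(a,b)$
with $a\nleq b$. Tarski's theorem shows that these form a complete Boolean
algebra, and preservation of meets, preservation of joins, and density are
then checked by separate computations.

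Our proof starts from the observation that a join of differences
$a\wedge\neg b$ can be recorded by an order-preserving map $f:L\to L$, which
stands for
\[
\bigvee_{b\in L}\bigl(f(b)\wedge\neg b\bigr).
\]
Joins and finite meets of such expressions are computed pointwise, and the
expression vanishes exactly when $f\le\id$. Since an element of a Boolean
algebra is determined by the elements disjoint from it, this tells us which
maps to identify. The embedding of $L$ is then the inclusion of the constant
maps followed by a quotient map, so it preserves joins and finite meets
automatically. The $T_{1/2}$-axiom comes down to the fact that an
order-preserving map is a join of step maps.

Several ideas are borrowed. The plan of passing to a Boolean quotient of a
frame of operators is Isbell's, and the argument for Lemma~\ref{lem:Boolean}
is the congruence form of Glivenko's theorem \cite{Glivenko}. Pointwise
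ordered lattices of operators are a familiar tool in the study of nuclei
(see, e.g., \cite{Wilson,Escardo}), as in Simmons' work on inflators. The
Funayama envelope is described in terms of pairs that stand for differences
in \cite{BH} and in \cite{AS}. What we add is that the frame of \emph{all}
order-preserving maps can replace both the nuclei and the pairs, and that
existence, the $T_{1/2}$-axiom, and uniqueness then take a few lines each. We
have not seen this argument elsewhere.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:O} constructs
the algebra and proves the representation theorem, and
Section~\ref{sec:half} proves its strong form. Section~\ref{sec:sep} records
the consequences for other separation axioms, and Section~\ref{sec:concl}
compares the proof with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions we use, along with the standard
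description of MT-algebras by subframes.

A \emph{frame} is a complete lattice in which binary meets distribute over
arbitrary joins. \emph{Frame homomorphisms}, \emph{subframes}, and
\emph{congruences} are taken with respect to finite meets and arbitrary
joins, and $\Frm$ denotes the category of frames. Since frames are defined by
equations in these operations, the quotient of a frame by a congruence is a
frame, and the quotient map is a frame homomorphism. Complete Boolean
algebras are precisely the frames in which every element has a complement.

\begin{definition}[\cite{BR}]
An \emph{MT-algebra} is a complete Boolean algebra $M$ with an
\emph{interior operator}, that is, a map $\square:M\to M$ such that
\[
\square1=1,\qquad \square(x\wedge y)=\square x\wedge\square y,\qquad
\square\square x=\square x\le x.
\]
The fixpoints of $\square$ are the \emph{open} elements, and $\Op(M)$ is the
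set of these. For $a,b\in\Op(M)$, the element $\neg b$ is \emph{closed} and
$a\wedge\neg b$ is \emph{locally closed}. If every element of $M$ is a join
of locally closed elements, then $M$ is a \emph{$T_{1/2}$-algebra}.
\end{definition}

\begin{lemma}\label{lem:subframe}
On a complete Boolean algebra $B$, taking fixpoints is a bijection from
interior operators to subframes.
\end{lemma}

\begin{proof}
An interior operator is order-preserving, so $\square x$ is the largest
fixpoint below $x$. Hence the fixpoints determine $\square$ and are closed
under joins. They are closed under finite meets by the first two axioms.
Conversely, given a subframe $L$, let $\square x$ be the largest element of
$L$ below $x$. This map is order-preserving, its set of fixpoints is $L$, and
it satisfies the first and third axioms. It satisfies the second because
$\square x\wedge\square y$ is an element of $L$ below $x\wedge y$.
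\end{proof}

The morphisms of the category $\MT$ of MT-algebras are the complete Boolean
homomorphisms $h$ with $h(\square x)\le\square h(x)$ for all $x$, or
equivalently, those that send open elements to open elements. Restriction to
open elements is therefore a functor $\Op:\MT\to\Frm$.

\section{Essential surjectivity of the functor
\texorpdfstring{$\Op$}{O}}\label{sec:O}

In this section we build an MT-algebra with a prescribed frame of open
elements. Fix a frame $L$, and let $E$ be the set of order-preserving maps
$L\to L$. It is closed under pointwise joins and meets, so it is a frame. Let
$\id\in E$ be the identity map.

\begin{definition}\leavevmode
\begin{enumerate}
\item For $a\in L$, define $\kappa_a,\chi_a\in E$ by
\[
\kappa_a(x)=a \qquad\text{and}\qquad
\chi_a(x)=\begin{cases}1&\text{if }a\le x,\\0&\text{otherwise.}\end{cases}
\]
\item For $f\in E$, let $f^\perp=\{h\in E\mid h\wedge f\le\id\}$. Write
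$f\sim g$ if $f^\perp=g^\perp$. Let $[f]$ be the class of $f$, and let
$\F L=E/{\sim}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Boolean}
The relation $\sim$ is a congruence, and $\F L$ is a complete Boolean
algebra.
\end{lemma}

\begin{proof}
The identities
\[
\Bigl(\bigvee_i f_i\Bigr)^{\perp}=\bigcap_i f_i^\perp
\qquad\text{and}\qquad
(f\wedge g)^\perp=\{h\in E\mid h\wedge g\in f^\perp\}
\]
show that $\sim$ is a congruence, so $\F L$ is a frame. We have $0^\perp=E$,
while $1^\perp=\{h\mid h\le\id\}$ is contained in every $f^\perp$. Therefore,
$[f]$ and $[g]$ are complements of each other provided
\begin{equation}\label{eq:compl}\tag{$*$}
f\wedge g\le\id
\qquad\text{and}\qquad
h\le\id\ \text{ for each } h\in f^\perp\cap g^\perp.
\end{equation}
Given $f$, let $g=\bigvee f^\perp$. Then $f\wedge g\le\id$ by distributivity.
If $h\in f^\perp\cap g^\perp$, then $h\le g$, so $h=h\wedge g\le\id$. Thus,
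$[f]$ has a complement.
\end{proof}

\begin{lemma}\label{lem:embedding}
The map $e:L\to\F L$ given by $e(a)=[\kappa_a]$ is a one-to-one frame
homomorphism.
\end{lemma}

\begin{proof}
It is the composite of the frame homomorphisms $a\mapsto\kappa_a$ and
$f\mapsto[f]$. Moreover,
\[
\chi_b\in\kappa_a^\perp\iff a\le x\text{ for all }x\ge b\iff a\le b,
\]
so $\kappa_a^\perp$ determines $a$.
\end{proof}

By Lemma~\ref{lem:subframe}, the subframe $e[L]$ makes $\F L$ an MT-algebra
with $\Op(\F L)=e[L]\cong L$. We have proved:

\begin{theorem}[{\cite[Thm.~4.2]{BR}}]\label{thm:surj}
Every frame $L$ is isomorphic to $\Op(\F L)$. In particular,
$\Op:\MT\to\Frm$ is essentially surjective.
\end{theorem}

\section{\texorpdfstring{$T_{1/2}$}{T1/2}-algebras}\label{sec:half}

In this section we show that $\F L$ is the only $T_{1/2}$-algebra whose frame
of open elements is $L$. We then match it with the algebra used in \cite{BR}.

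\begin{lemma}\label{lem:half}
For each frame $L$, the MT-algebra $\F L$ is a $T_{1/2}$-algebra.
\end{lemma}

\begin{proof}
We check \eqref{eq:compl} for $\kappa_a$ and $\chi_a$. Clearly
$\kappa_a\wedge\chi_a\le\id$. Let $h\in\kappa_a^\perp\cap\chi_a^\perp$ and
$x\in L$. Since $\chi_a(x\vee a)=1$, we have
\[
h(x)\wedge a\le x\qquad\text{and}\qquad h(x)\le h(x\vee a)\le x\vee a.
\]
Hence $h(x)=(h(x)\wedge x)\vee(h(x)\wedge a)\le x$. Thus,
$[\chi_a]=\neg e(a)$.

Each $f\in E$ satisfies $f(x)=\bigvee_{a\le x}f(a)$, which says that
$f=\bigvee_{a\in L}(\kappa_{f(a)}\wedge\chi_a)$. Therefore,
\[
[f]=\bigvee_{a\in L}\bigl(e(f(a))\wedge\neg e(a)\bigr),
\]
a join of locally closed elements.
\end{proof}

The same formula gives uniqueness.

\begin{lemma}\label{lem:unique}
Let $M$ be a $T_{1/2}$-algebra and $L=\Op(M)$. There is an MT-isomorphism
$\F L\to M$ that sends $e(a)$ to $a$ for each $a\in L$.
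\end{lemma}

\begin{proof}
Define $\varphi:E\to M$ by $\varphi(f)=\bigvee_{a\in L}(f(a)\wedge\neg a)$.
Then $\varphi$ preserves joins, $\varphi(\kappa_a)=a$, and
$\varphi(\chi_a)=\neg a$. Since $f(a)\wedge g(b)\le(f\wedge g)(a\vee b)$,
\[
\varphi(f)\wedge\varphi(g)
=\bigvee_{a,b\in L}\bigl(f(a)\wedge g(b)\wedge\neg(a\vee b)\bigr)
\le\varphi(f\wedge g),
\]
and the reverse inequality holds because $\varphi$ is order-preserving. So
$\varphi$ is a frame homomorphism. Its image contains all open and all closed
elements, and hence is $M$ by the $T_{1/2}$-axiom.

Now $\varphi(f)=0$ iff $f\le\id$. Therefore,
$f^\perp=\{h\in E\mid\varphi(h)\le\neg\varphi(f)\}$. As $\varphi$ is onto, it
follows that $f\sim g$ iff $\varphi(f)=\varphi(g)$. Thus,
$[f]\mapsto\varphi(f)$ is a Boolean isomorphism $\F L\to M$. It sends $e(a)$
to $a$, so both it and its inverse preserve open elements.
\end{proof}

Theorem~\ref{thm:surj} and the last two lemmas give the representation
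theorem in its strong form.

\begin{theorem}\label{thm:main}
For each frame $L$ there is a $T_{1/2}$-algebra $M$ with $\Op(M)\cong L$, and
every such $M$ is isomorphic to $\F L$.
\end{theorem}

In \cite{BR} this algebra is presented as the MacNeille completion
$\overline{B(L)}$ of the Boolean envelope $B(L)$. Its interior operator is
$x\mapsto\bigvee\{\square b\mid b\in B(L),\ b\le x\}$, where $\square b$ is
the largest element of $L$ below $b$. To translate Theorem~\ref{thm:main}
into that notation, and only for this purpose, we use the usual descriptions
of the two constructions:
\begin{itemize}
\item if $L$ is a bounded sublattice of a Boolean algebra, then the
subalgebra generated by $L$ is the Boolean envelope of $L$
\cite[Sec.~V.4]{BD};
\item a complete Boolean algebra that is join-generated by a subalgebra $B$
is the MacNeille completion of $B$ \cite[p.~153]{Sikorski}.
\end{itemize}

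\begin{corollary}[{\cite[Thm.~6.5]{BR}}]
For each frame $L$, $\overline{B(L)}$ is an MT-algebra isomorphic to $\F L$.
Hence the $T_{1/2}$-algebras are exactly the MT-algebras $M$ with
$M\cong\overline{B(\Op(M))}$.
\end{corollary}

\begin{proof}
The subalgebra $B$ of $\F L$ generated by $e[L]$ is the Boolean envelope of
$L$, and it join-generates $\F L$ by Lemma~\ref{lem:half}. So $\F L$ is its
MacNeille completion. For $x\in\F L$ we have $\square x\in B$, and so
$\square x=\bigvee\{\square b\mid b\in B,\ b\le x\}$. Thus, the two operators
agree. The second claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{exa:product}
The argument of \cite[Sec.~IX.9]{MM} embeds $L$ into the product of the
Booleanizations of the frames ${\uparrow}a$ for $a\in L$. Given Glivenko's
theorem, this is also a very short proof of essential surjectivity. However,
it does not prove Theorem~\ref{thm:main}. If $L$ is the four-element Boolean
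algebra, the product has $4\cdot2\cdot2\cdot1=16$ elements. The copy of $L$
in it is a subalgebra, so only four of these elements are joins of locally
closed elements.
\end{example}

\section{Other separation axioms}\label{sec:sep}

In this section we recover from $\F L$ the representation of subfit, regular,
completely regular, and normal frames in \cite[Secs.~6--8]{BR}. The
deduction is essentially the one given there, and is included to show that
nothing more about the envelope is needed.

Let $L$ be a frame, and let $b^*$ be the largest element disjoint from $b$.
Write $b\prec a$ if $b^*\vee a=1$. Write $b\pprec a$ if there are $c_p\in L$,
indexed by $p\in\mathbb Q\cap[0,1]$, with $b\le c_0$, $c_1\le a$, and
$c_p\prec c_q$ for $p<q$. The frame $L$ is \emph{regular}
(\emph{completely regular}) if each $a$ is the join of all $b\prec a$ (all
$b\pprec a$). It is \emph{subfit} if for $a\nleq b$ there is $c$ with
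$a\vee c=1\ne b\vee c$. It is \emph{normal} if for $a\vee b=1$ there are
disjoint $u,v$ with $a\vee u=1=b\vee v$.

In an MT-algebra $M$, let $\lozenge=\neg\square\neg$, and write $x\lhd y$ if
$\lozenge x\le\square y$. Define $\llhd$ from $\lhd$ as above, with
$c_p\in M$. Then $M$ is a \emph{$T_1$-algebra} if every element is a join of
closed elements. A $T_1$-algebra is \emph{regular} (\emph{completely
regular}) if each open $a$ is the join of all open $b\lhd a$ (all open
$b\llhd a$). It is \emph{normal} if any two disjoint closed elements lie
below disjoint open elements.

\begin{corollary}
Let $L$ be a frame.
\begin{enumerate}
\item $\F L$ is a $T_1$-algebra iff $L$ is subfit.
\item $\F L$ is (completely) regular iff $L$ is (completely) regular.
\item $\F L$ is normal iff $L$ is subfit and normal.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify $L$ with $\Op(\F L)$.

(1) A subset join-generates a complete Boolean algebra iff every nonzero
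element is above a nonzero member of it. So by Lemma~\ref{lem:half}, $\F L$
is a $T_1$-algebra iff for all $a\nleq b$ in $L$ there is $c\in L$ with
$0\ne\neg c\le a\wedge\neg b$, that is, with $a\vee c=1$ and $b\le c\ne1$.
This is subfitness, since a witness $c$ for subfitness can be replaced by
$b\vee c$.

(2) A regular frame is subfit: if $a\nleq b$, choose $d\prec a$ with
$d\nleq b$ and let $c=d^*$. A completely regular frame is regular. By (1), it
remains to compare the relations on $L$. Since $\lozenge b=\neg(b^*)$ for
$b\in L$, the relations $\lhd$ and $\prec$ agree on $L$. So do $\llhd$ and
$\pprec$, because between open elements a witnessing family $c_p$ can be
replaced by $\square c_p$.

(3) For $a,b,u\in L$, the closed elements $\neg a$ and $\neg b$ are disjoint
iff $a\vee b=1$, and $\neg a\le u$ iff $a\vee u=1$. Now apply (1).
\end{proof}

\begin{remark}
The spatial counterpart of the representation theorem \cite[Thm.~5.18]{BR}
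says that $\Op$ is an equivalence from atomic sober MT-algebras to spatial
frames. Here $M$ is \emph{sober} if it is join-generated by the elements
$\neg b\wedge\bigwedge S$ with $b\in\Op(M)$ and $S\subseteq\Op(M)$, and each
join-irreducible of the lattice of closed elements is the closure of an atom.
This result does not involve the envelope, and the computation of fullness in
\cite{BR} can be omitted.

Indeed, by Tarski duality every complete atomic Boolean algebra is isomorphic
to a powerset $\Pow(X)$, and every complete homomorphism $\Pow(X)\to\Pow(Y)$
is $f^{-1}$ for a unique $f:Y\to X$. By Lemma~\ref{lem:subframe}, $\Pow$ is
then a dual equivalence from spaces to atomic MT-algebras, as observed in
\cite{Naturman}. For $\Pow(X)$, the two conditions above say that $X$ is
$T_0$ and that its irreducible closed sets are closures of points. So $\Pow$
restricts to a dual equivalence from sober spaces to atomic sober
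MT-algebras. The composite $\Op\circ\Pow$ is the open set functor, which is a
dual equivalence from sober spaces to spatial frames \cite[Ch.~II]{PP}. Hence
the restriction of $\Op$ is an equivalence.
\end{remark}

\section{Conclusions}\label{sec:concl}

Apart from the routine Lemma~\ref{lem:subframe}, the proof of
Theorem~\ref{thm:main} consists of Lemmas~\ref{lem:Boolean},
\ref{lem:embedding}, \ref{lem:half}, and~\ref{lem:unique}, and the first two
already give Theorem~\ref{thm:surj}. The table lists what each route to the
Funayama envelope rests on.

\begin{center}
\small
\begin{tabular}{lp{0.29\textwidth}p{0.42\textwidth}}
\toprule
\textbf{Proof} & \textbf{Auxiliary object} & \textbf{Results relied on}\\
\midrule
\cite{Gratzer,BR} & Boolean envelope and its MacNeille completion &
The envelope exists and preserves the joins of $L$; its completion is Boolean
and preserves joins.\\[2pt]
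\cite{Isbell,Johnstone} & Frame of nuclei &
Nuclei form a frame, generated by the open and closed nuclei; Glivenko's
theorem.\\[2pt]
\cite{BGJ} & Space of prime filters &
Priestley duality; the prime ideal theorem.\\[2pt]
\cite{BH} & Poset of pairs and its regular open sets &
Tarski's theorem, followed by computations of meets, joins, and density.\\[2pt]
This paper & Order-preserving maps & Quotients of frames are frames.\\
\bottomrule
\end{tabular}
\end{center}

The saving has one source. Joins of nuclei, of regular open sets, and of cuts
are all formed by applying a closure operator, which then has to be carried
through each verification. In $E$ joins and meets are pointwise, so each
verification is an inequality between values of maps. We note that
\cite{Funayama,BGJ,BH} also treat lattices that are not complete. Our
argument uses completeness, and addresses the theorem of \cite{BR}, which
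concerns frames.

\end{document}
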